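\documentclass{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}
\newcommand{\frakJ}{\mathfrak{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\wt}{\operatorname{wt}}

\title{The number of variables in the $P$- and $Q$-polynomial structures of generalized Johnson association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

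\begin{document}
\maketitle

\begin{abstract}
Let $\frakX$ be a commutative association scheme of class $d\ge1$, and let $1\le h\le n-1$. Kurihara proved that the generalized Johnson association scheme $\frakJ_{n,h}(\frakX)$ is $P$- and $Q$-polynomial in $d+1$ variables. We study the least possible number of variables, over all generators and all monomial orders. We bound it in terms of $h$ and the corresponding number for $\frakX$, independently of $d$. In particular, $\min\{d,h\}+1$ variables suffice on the $P$ side if $\frakX$ is $P$-polynomial, and on the $Q$ side if $\frakX$ is $Q$-polynomial. We also prove matching lower bounds. For every base, the least number is exactly $d+1$ on both sides when $h\ge16(d+1)^6$. For a symmetric polynomial base, it is exactly $h+1$ when $d\ge2\,h!\,(2h)^{h-1}$. Between these ranges, the bound $\min\{d,h\}+1$ is optimal up to a logarithmic factor.
\end{abstract}

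\section{Introduction}\label{sec:introduction}

We write $\NN$ for the set of nonnegative integers and $[n]$ for $\{1,\ldots,n\}$. Fix a commutative association scheme $\frakX$ on $X$ with relations $R_0,\ldots,R_d$, where $d\ge1$, and fix integers $1\le h\le n-1$. Let $\Theta$ consist of the maps $\theta\colon\dom\theta\to X$ for which $\dom\theta$ is an $h$-element subset of $[n]$. To a pair $(\theta,\eta)$ we attach the number
\[
 t(\theta,\eta)=h-|\dom\theta\cap\dom\eta|
\]
and the multiset of the relations containing $(\theta(p),\eta(p))$ for $p\in\dom\theta\cap\dom\eta$. These data define the relations of the \emph{generalized Johnson association scheme} $\frakJ=\frakJ_{n,h}(\frakX)$ with \emph{base} $\frakX$.

For a commutative association scheme $\frakY$, let $\rho_P(\frakY)$ be the least $r$ such that $\frakY$ is $r$-variate $P$-polynomial, and define $\rho_Q(\frakY)$ in the same way. Bannai--Kurihara--Zhao--Zhu \cite[Remark~2]{BKZZ2025} call this the essential variate. Every commutative scheme is polynomial in as many variables as it has classes, so the number of variables measures the strength of a polynomial structure. The main theorem of Kurihara \cite{Kurihara2026} says that $\frakJ$ is a commutative association scheme with $(d+1)$-variate structures of both kinds. Thus
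\begin{equation}\label{eq:known}
 \rho_P(\frakJ)\le d+1,\qquad \rho_Q(\frakJ)\le d+1.
\end{equation}
We improve these bounds and prove lower bounds that match them.

\begin{maintheorem}
Let $\rho$ be either $\rho_P$ or $\rho_Q$, and put $m=\min\{d,h\}$.
\begin{enumerate}
\item $\rho(\frakJ)$ is bounded by a function of $h$ and $\rho(\frakX)$ alone. If $\rho(\frakX)=1$, then $\rho(\frakJ)\le m+1$. \textup{(Theorem~\ref{thm:upper})}
\item If $h\ge16(d+1)^6$, then $\rho(\frakJ)=d+1$. \textup{(Theorem~\ref{thm:lower} (i))}
\item If $\frakX$ is symmetric and $d\ge2\,h!\,(2h)^{h-1}$, then $\rho(\frakJ)\ge h+1$. \textup{(Theorem~\ref{thm:lower} (ii))}
\item In all cases, $\rho(\frakJ)\ge m/(4+3\log_2m)$. \textup{(Theorem~\ref{thm:lower} (iii))}
\end{enumerate}
\end{maintheorem}

Hence $\rho(\frakJ)=\min\{d,h\}+1$ for a symmetric base with $\rho(\frakX)=1$ in the ranges of (ii) and (iii), whatever $n>h$ is. For example, if $\frakX$ comes from a distance-regular graph of diameter $d\ge16$, then $\rho_P(\frakJ_{n,2}(\frakX))=3$. The dependence on the base in (i) is necessary: for all $d\ge1$ and $h\ge2$, some base attains equality in \eqref{eq:known} (Proposition~\ref{prop:worst}). We have not determined the exact value for polynomial bases between the two ranges; see Remark~\ref{rem:open}.

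Ceccherini-Silberstein--Scarabotti--Tolli \cite{CST2006} constructed $\frakJ$ for bases arising from finite Gelfand pairs. Bivariate polynomial schemes were introduced by Bernard--Cramp\'e--Poulain d'Andecy--Vinet--Zaimi \cite{BCPVZ2024}. The general definition is from \cite{BKZZ2025}, which also proves the first inequality in \eqref{eq:known} for Gelfand pairs. For $d=1$, the second inequality is due to Cramp\'e--Vinet--Zaimi--Zhang \cite{CVZZ2024} and Bannai--Kurihara--Zhao--Zhu \cite{BKZZ2024}. These structures, and those of \cite{Kurihara2026}, use one variable for each class of the base. So do the structures on extensions in \cite{BKZZ2025}, which Shi--Wang--Sol\'e \cite{SWS2026} apply to the Lee scheme. We know of no earlier general lower bound for the essential variate of $\frakJ$.

Our proofs treat the label of a relation as a vector-valued distance, a viewpoint due to Bernard--Cramp\'e--Vinet--Zaimi--Zhang \cite{BCVZZ}. For a univariate base, the generators in (i) are modelled on the elementary symmetric polynomials. In several variables the classical leading-monomial argument is unavailable, since multisymmetric polynomials have no finite SAGBI basis; see Thi\'ery--Thomass\'e \cite{TT}. We use a convex piecewise linear length instead. For the lower bounds, we show that a geodesic in an arbitrary $r$-variate structure on the extension of length $h$ has at most $h+16r(d+1)^4$ steps, and then count labels. One more variable is gained in passing from the extension to $\frakJ$. Higashitani--Kurihara \cite{HK2026} describe the structures inherited by blocks and quotients under elimination-type orders. Our lower bounds must cover every order, so this step needs separate arguments.

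Section~\ref{sec:prelim} sets up a common language for the $P$ and $Q$ sides, and Section~\ref{sec:products} describes the products in $\frakJ$. Section~\ref{sec:upper} constructs the new structures. Section~\ref{sec:geodesics} studies geodesics in extensions, and Section~\ref{sec:lower} proves the lower bounds.

\section{Association schemes and polynomial labellings}\label{sec:prelim}

The polynomial properties depend only on which intersection numbers or Krein parameters are nonzero. This section records what we need about these supports.

\subsection{Complex products}

We refer to \cite{BannaiIto1984} for background. For a commutative association scheme $\frakY$, let $\cH_P(\frakY)$ be the index set of its relations, with the set-valued product $ij=\{l:p_{ij}^l>0\}$. Let $\cH_Q(\frakY)$ be the index set of its primitive idempotents, with $ij=\{l:q_{ij}^l>0\}$. We call either of them a \emph{hypergroup} and denote it by $\cH$. Products are nonempty, commutative and associative, and $0$ is the identity. Transposition gives an involution $i\mapsto i'$ with
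\[
 l\in ij\quad\Longleftrightarrow\quad i\in lj'.
\]
This involution is trivial if $\frakY$ is symmetric.

An element $i$ is \emph{thin} if $ii'=\{0\}$. In that case $ij$ is a singleton for every $j$, since $l\in ij$ gives $ij\subseteq ii'l=\{l\}$. The thin elements therefore form an abelian group $G$ acting on $\cH$.

For every $i$, we have $0\in i^s$ for some $s\ge1$. Otherwise all the power sums of the $i$th column of the eigenmatrix, weighted by the multiplicities or valencies, would vanish, and that column would be zero. Consider the digraph with an arc $j\to l$ whenever $l\in ji$, and let $\Gamma_i$ be the part reachable from $0$. Since $i'\in i^{s-1}$, the digraph $\Gamma_i$ contains $i'$ and is strongly connected.

\begin{lemma}\label{lem:walk}
Put $\kappa=|\cH|$. Let $L=2\kappa^2$, or let $L=2\kappa$ and $\frakY$ be symmetric. If $i$ is not thin and $l\in i^L$, then $\Gamma_i$ has at least two walks of length $L$ from $0$ to $l$.
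\end{lemma}

\begin{proof}
Let $L=2\kappa^2$, and suppose that the walk is unique. It visits some vertex $y$ at least $2\kappa+1$ times. The closed walks between successive visits can be permuted, so they all equal one walk $W$, say of length $c$. The vertex $i'$ has outdegree $|ii'|\ge2$. Hence there are closed walks $W_1,W_2$ at $y$, of lengths $c_1,c_2<2\kappa$, that follow the same path to $i'$ and leave it by different arcs. Replacing $c_j$ consecutive copies of $W$ by $c$ copies of $W_j$ must give the same walk. So $W_1$ and $W_2$ are both initial segments of $WWW\cdots$, a contradiction.

In the symmetric case with $L=2\kappa$, two of the $\kappa+1$ even positions of a walk carry the same vertex. Delete the part between them and prepend copies of $0\to i\to0$ to obtain a walk of length $L-2\ge2$. It begins with $0\to i$. We can now insert $i\to j\to i$ for any $j\in i^2$, and $|i^2|\ge2$.
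\end{proof}

\subsection{Polynomial labellings}

Let $\eps_1,\ldots,\eps_r$ be the unit vectors of $\NN^r$, and write $|a|=\sum_ia_i$.

\begin{definition}
An \emph{$r$-variate labelling} of $\cH$ consists of a monomial order $\preceq$ on $\NN^r$ and a bijection $\delta$ from $\cH$ onto a downward closed set $D\subseteq\NN^r$, with $\delta(0)=0$, such that
\begin{enumerate}[label=\textup{(L\arabic*)},leftmargin=3.2em]
\item $l\in ij$ implies $\delta(l)\preceq\delta(i)+\delta(j)$;
\item $\delta(l)=\delta(i)+\delta(j)$ implies $l\in ij$.
\end{enumerate}
Its \emph{generators} are the elements $g_i=\delta^{-1}(\eps_i)$ with $\eps_i\in D$.
\end{definition}

A scheme is $r$-variate $P$-polynomial (respectively, $Q$-polynomial) if and only if $\cH_P$ (respectively, $\cH_Q$) has an $r$-variate labelling with all $\eps_i\in D$. This is \cite[Propositions~2.5 and~2.7]{Kurihara2026}, which rest on \cite{BKZZ2025,HK2026}. If $\eps_i\notin D$, then the $i$th coordinate vanishes on $D$ and can be dropped. So the essential variate is the least $r$ for which an $r$-variate labelling exists.

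Write $g^a=g_1^{a_1}\cdots g_r^{a_r}$. By (L1) and (L2), a labelling with generators $g_1,\ldots,g_r$ satisfies
\begin{equation}\label{eq:distance}
 \delta(l)=\min\{a\in\NN^r:l\in g^a\}.
\end{equation}
The following converse is a form of the correspondence in \cite{BCVZZ}.

\begin{lemma}\label{lem:distance}
Let $g_1,\ldots,g_r\in\cH$ be such that the sets $g^a$ cover $\cH$, and fix a monomial order. If the map $\delta$ defined by \eqref{eq:distance} is injective, then it is a labelling.
\end{lemma}

\begin{proof}
Condition (L1) is clear. If $\delta(l)=a+b$, then $l\in ij$ for some $i\in g^a$ and $j\in g^b$. We have $\delta(i)\preceq a$ and $\delta(j)\preceq b$, and (L1) forces equality in both. Thus the image is downward closed, and injectivity gives (L2).
\end{proof}

\begin{lemma}\label{lem:length}
Let $\le$ be a monomial order on $\NN^N$. Let $\ell\colon\cH\to\NN^N$ be injective, with $\ell(0)=0$ and $\ell(l)\le\ell(i)+\ell(j)$ for $l\in ij$. Call $l$ \emph{decomposable} if $l\in ij$ and $\ell(l)=\ell(i)+\ell(j)$ for some $i,j\ne0$. Then $\cH$ has a labelling $\delta$ whose generators $g_1,\ldots,g_r$ are the nonzero indecomposable elements, and $\ell(l)=\sum_i\delta(l)_i\,\ell(g_i)$.
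\end{lemma}

\begin{proof}
Order $\NN^r$ by the value of $f(a)=\sum_ia_i\ell(g_i)$, breaking ties lexicographically. This is a monomial order. If $l\in g^a$, then $\ell(l)\le f(a)$. By induction on $\ell(l)$, there is an $a$ with $l\in g^a$ and $\ell(l)=f(a)$. Hence \eqref{eq:distance} defines a map with $f(\delta(l))=\ell(l)$. It is injective, so Lemma~\ref{lem:distance} applies. An element with $|\delta(l)|\ge2$ is decomposable by (L2), and therefore $\delta(g_i)=\eps_i$.
\end{proof}

\section{Extensions and generalized Johnson association schemes}\label{sec:products}

From now on, $\cH$ is $\cH_P(\frakX)$ or $\cH_Q(\frakX)$, according to the side under discussion. Let $\cH^{(h)}$ be the set of multisets of $h$ elements of $\cH$, so that $|\cH^{(h)}|=\binom{d+h}{h}$. Write $[x]$ for the multiset of $x\in\cH^h$, and $\wt\lambda$ for the number of nonzero entries of $\lambda$. Put $\nu\in\lambda\mu$ if there are $x,y,z\in\cH^h$ with
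\begin{equation}\label{eq:witness}
 [x]=\lambda,\qquad[y]=\mu,\qquad[z]=\nu,\qquad z_p\in x_py_p\quad(p\in[h]).
\end{equation}
This is the hypergroup of the extension of $\frakX$ of length $h$. We say that $\nu\in\lambda\mu$ holds \emph{without cancellation} if, in every solution of \eqref{eq:witness}, $z_p=0$ implies $x_p=y_p=0$.

\subsection{Products of relations}

After padding multisets with zeros, the relations of $\frakJ$ are the pairs $(t,\lambda)$ with $\lambda\in\cH^{(h)}$ and
\[
 0\le t\le T_\lambda:=\min\{n-h,h-\wt\lambda\}.
\]
The relations $(0,\lambda)$ form a copy of $\cH^{(h)}$, which we call the \emph{block}.

\begin{lemma}\label{lem:P}
The following hold in $\cH_P(\frakJ)$.
\begin{enumerate}
\item If $(t_3,\nu)\in(t_1,\lambda)(t_2,\mu)$, then $t_3\le t_1+t_2$. If equality holds, then $\nu\in\lambda^-\mu^-$, where $\lambda^-,\mu^-$ arise from $\lambda,\mu$ by replacing some entries, possibly none, by $0$.
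\item If $t\ge1$, then $(t,\lambda)\in(1,0)(t-1,\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality in (i) is the triangle inequality for the Johnson distance. Equality along $\theta,\xi,\eta$ forces $\dom\theta\cap\dom\eta\subseteq\dom\xi$, and we restrict the three maps to this intersection. For (ii), let $(\theta,\eta)$ have relation $(t,\lambda)$. Form $\xi$ from $\theta$ by removing a point of $\dom\theta\setminus\dom\eta$ and adding a point $p\in\dom\eta\setminus\dom\theta$ with value $\eta(p)$.
\end{proof}

\subsection{Products of primitive idempotents}

For $\theta,\eta\in\Theta$, put $C=\dom\theta\cap\dom\eta$, and let $(\theta(p),\eta(p))\in R_{i_p}$ for $p\in C$. With $Q$ the second eigenmatrix of $\frakX$, define
\[
 \psi_\lambda(\theta,\eta)=\sum_x\prod_{p\in C}Q_{x_p}(i_p),
\]
where $x\in\cH^C$ runs over the tuples having the same multiset of nonzero entries as $\lambda$. Thus $\psi_\lambda$ vanishes where $t>T_\lambda$. By \cite[Theorem~5.1 and its proof]{Kurihara2026}, the primitive idempotents of $\frakJ$ are indexed by the pairs $(\lambda,k)$ with $0\le k\le T_\lambda$, and their entries are given by
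\begin{equation}\label{eq:idempotent}
 F_{\lambda,k}:=|\Theta|E_{\lambda,k}=H_{\lambda,k}(t)\,\psi_\lambda.
\end{equation}
Here $H_{\lambda,k}$ is a positive multiple of the $k$th Hahn polynomial of the Johnson scheme $J(n-\wt\lambda,h-\wt\lambda)$. We use only that it has degree $k$, that $H_{\lambda,k}(0)>0$, and that $|H_{\lambda,k}(t)|\le H_{\lambda,k}(0)$ for $t=0,\ldots,T_\lambda$.

\begin{lemma}\label{lem:Q}
The following hold in $\cH_Q(\frakJ)$.
\begin{enumerate}
\item The projection $(\nu,k)\mapsto\nu$ maps $(\lambda,k_1)(\mu,k_2)$ onto $\lambda\mu$.
\item Let $\nu\in\lambda\mu$ without cancellation. Then $(\nu,k)\in(\lambda,k_1)(\mu,k_2)$ implies $k\le k_1+k_2$. If $k_1+k_2\le T_\nu$, then $(\nu,k_1+k_2)$ belongs to this product.
\item If $\lambda\ne0$ and $0\in\lambda^s$ with $s\ge1$, then $(\lambda,k)^s$ contains $(0,k^*)$ for some $k^*\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
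Expand $\psi_{\lambda_1}\cdots\psi_{\lambda_s}$ coordinatewise. Group the terms by the set of coordinates at which some factor has a nonzero index and the result has index $0$. This gives
\[
 F_{\lambda_1,k_1}\circ\cdots\circ F_{\lambda_s,k_s}=\sum_\nu f_\nu(t)\psi_\nu,\qquad
 f_\nu(t)=\prod_{j=1}^sH_{\lambda_j,k_j}(t)\sum_{w=0}^{h-\wt\nu}c_{\nu,w}\binom{h-t-\wt\nu}{w},
\]
where $c_{\nu,w}\ge0$ is the contribution of one such set of size $w$ and does not depend on $t$. Some $c_{\nu,w}$ is positive if and only if $\nu\in\lambda_1\cdots\lambda_s$. By \eqref{eq:idempotent}, the coefficients of the $F_{\nu,k}$ are obtained by expanding the function $f_\nu$ on $\{0,\ldots,T_\nu\}$ in the basis $H_{\nu,k}$.

Now $f_\nu(0)>0$ if $\nu\in\lambda_1\cdots\lambda_s$, and $f_\nu=0$ otherwise. This proves (i). In (ii), only $c_{\nu,0}$ is nonzero, so $f_\nu$ is a polynomial of degree exactly $k_1+k_2$. In (iii), $c_{0,w}=0$ for $w<\wt\lambda$. If $\wt\lambda=h$, then $f_0(1)=0$. Otherwise $|H_{\lambda,k}(1)|\le H_{\lambda,k}(0)$, and the sum over $w$ decreases strictly from $t=0$ to $t=1$. In both cases $|f_0(1)|<f_0(0)$. Since $T_0\ge1$, the function $f_0$ is not constant.
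\end{proof}

\section{Construction of structures with fewer variables}\label{sec:upper}

If $\cH$ has a univariate labelling, we identify it with $\{0,\ldots,d\}$ and write the elements of $\cH^{(h)}$ as partitions $\lambda_1\ge\cdots\ge\lambda_h$. Let $1^j$ be the partition with $j$ parts equal to $1$.

\begin{theorem}\label{thm:upper}
Let $\rho$ be $\rho_P$ or $\rho_Q$.
\begin{enumerate}
\item There is a function $N$ such that $\rho(\frakJ)\le N(\rho(\frakX),h)+1$ for every base $\frakX$.
\item If $\rho_P(\frakX)=1$, then $\frakJ$ is $(h+1)$-variate $P$-polynomial with generators $(1,0)$ and $(0,1^j)$, $j\in[h]$. The relation $(t,\lambda)$ has label $(t,\lambda_1-\lambda_2,\ldots,\lambda_{h-1}-\lambda_h,\lambda_h)$.
\item If $\rho_Q(\frakX)=1$, then $\frakJ$ is $(h+1)$-variate $Q$-polynomial with generators $(1^j,0)$, $j\in[h]$, and $(0,1)$. The idempotent $(\lambda,k)$ has label $(\lambda_1-\lambda_2,\ldots,\lambda_{h-1}-\lambda_h,\lambda_h,k)$.
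\end{enumerate}
Together with \eqref{eq:known}, this gives $\rho(\frakJ)\le\min\{d,h\}+1$ whenever $\rho(\frakX)=1$.
\end{theorem}

\begin{proof}
Put $s=\rho(\frakX)$, and identify $\cH$ with a downward closed subset of $(\NN^s,\preceq)$ by a labelling. For $\lambda=[x]$, put $\|\lambda\|=\sum_px_p\in\NN^s$. By (L1), $\nu\in\lambda\mu$ implies $\|\nu\|\preceq\|\lambda\|+\|\mu\|$. If equality holds, then $z=x+y$ in every solution of \eqref{eq:witness}. In particular, there is no cancellation.

For $1\le c\le h(s-1)+1$, consider the linear form $\phi_c(v)=\sum_{i=1}^sc^{i-1}v_i$ on $\NN^s$. The multisets $\phi_c(\lambda)$ determine $\lambda$, by the classical argument on projections of finite sets that goes back to R\'enyi and Heppes. Indeed, if $\lambda\ne\mu$, remove their common entries and take a remaining entry $v$ of $\lambda$. Each remaining entry $w$ of $\mu$ satisfies $\phi_c(w)=\phi_c(v)$ for at most $s-1$ values of $c$, so some $c$ distinguishes $\lambda$ from $\mu$.

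Let $\sigma_{c,j}(\lambda)$ be the sum of the $j$ largest entries of $\phi_c(\lambda)$, for $j\in[h]$, and put
\[
 \ell(\lambda)=\bigl(\|\lambda\|,(\sigma_{c,j}(\lambda))_{c,j}\bigr).
\]
We compare the first components by $\preceq$ and break ties lexicographically. The map $\ell$ is injective. Since $\sigma_{c,j}([x+y])\le\sigma_{c,j}([x])+\sigma_{c,j}([y])$, we have $\ell(\nu)\le\ell(\lambda)+\ell(\mu)$ for $\nu\in\lambda\mu$.

For a family $\pi=(\pi_c)$ of permutations of $[h]$, put
\[
 M_\pi=\{x\in(\NN^s)^h:\phi_c(x_{\pi_c(1)})\ge\cdots\ge\phi_c(x_{\pi_c(h)})\text{ for all }c\}.
\]
These monoids cover $(\NN^s)^h$, and $x\mapsto\ell([x])$ is additive on each of them. By Gordan's lemma, each has finitely many irreducible elements. Let $N(s,h)$ be the number of multisets $[x]$ with $x$ irreducible in some $M_\pi$. If $z\in\cH^h$ and $z=x+y$ with nonzero $x,y\in M_\pi$, then $x,y\in\cH^h$ by downward closedness, and $[z]\in[x][y]$ by (L2). So $\cH^{(h)}$ has at most $N(s,h)$ nonzero indecomposable elements.

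Now define, with components compared from left to right,
\[
 \ell_P(t,\lambda)=(t,\ell(\lambda)),\qquad \ell_Q(\lambda,k)=(\ell(\lambda),k).
\]
The map $\ell_P$ satisfies the hypotheses of Lemma~\ref{lem:length} by Lemma~\ref{lem:P} (i), because replacing a nonzero entry by $0$ strictly lowers $\|\lambda\|$. So does $\ell_Q$, by Lemma~\ref{lem:Q} (i) and (ii). By Lemma~\ref{lem:P} (ii), a nonzero indecomposable relation is $(1,0)$ or $(0,\lambda)$ with $\lambda$ indecomposable. By Lemma~\ref{lem:Q} (ii), we have $(\lambda,k)\in(\lambda,k-1)(0,1)$ for $k\ge1$, and a decomposition $\nu\in\lambda\mu$ lifts to $(\nu,0)\in(\lambda,0)(\mu,0)$. Hence a nonzero indecomposable idempotent is $(0,1)$ or $(\lambda,0)$ with $\lambda$ indecomposable. Lemma~\ref{lem:length} gives (i).

If $s=1$, then $M_\pi$ is the monoid of partitions with at most $h$ parts, and its irreducible elements are the $1^j$. The vectors $\ell(1^j)$ are linearly independent, and $\ell(\lambda)=\sum_j(\lambda_j-\lambda_{j+1})\ell(1^j)$ with $\lambda_{h+1}=0$. So (ii) and (iii) follow from the last assertion of Lemma~\ref{lem:length}.
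\end{proof}

\begin{remark}
Lemma~\ref{lem:length} also applies to $\ell$ itself. Thus the extension of length $h$ of a $P$-polynomial (respectively, $Q$-polynomial) scheme is $h$-variate $P$-polynomial (respectively, $Q$-polynomial). In particular, $h$ variables suffice for the Lee scheme of length $h$ over any alphabet.
\end{remark}

\section{Geodesics in extensions}\label{sec:geodesics}

In this section we bound the labels that can occur in an extension, with no assumption on the generators. Put $\kappa=d+1$ and $K=16\kappa^4$, and let $L$ be as in Lemma~\ref{lem:walk}.

\subsection{Geodesic families and arrays}

\begin{definition}
Let $D\subseteq\NN^r$ be downward closed. Let $b_a$ $(a\in D)$ be distinct elements of $\cH^{(h)}$, and put $g_i=b_{\eps_i}$ for $\eps_i\in D$. We call $(b_a)$ a \emph{geodesic family} if $b_a\in g^a$ for all $a\in D$ and
\begin{equation}\label{eq:geodesic}
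 c+c'\in D,\quad\lambda\in g^c,\quad b_{c+c'}\in\lambda g^{c'}\qquad\Longrightarrow\qquad\lambda=b_c.
\end{equation}
\end{definition}

A labelling $\delta$ of $\cH^{(h)}$ gives the geodesic family $b_a=\delta^{-1}(a)$, since the hypothesis of \eqref{eq:geodesic} implies $\delta(\lambda)\preceq c$ and $c+c'\preceq\delta(\lambda)+c'$. For the same reason, a labelling of $\cH_P(\frakJ)$ gives a geodesic family on the labels that involve only generators in the block.

Fix a geodesic family and $a\in D$. An \emph{array for $a$} is a list of $|a|$ rows in $\cH^h$, together with a \emph{target} $z\in\cH^h$, as follows. Exactly $a_i$ rows have \emph{type} $i$, and these satisfy $[x]=g_i$. The target satisfies $[z]=b_a$ and $z_p\in\prod_xx_p$ for every column $p$, where $x$ runs over the rows. Arrays exist because $b_a\in g^a$. Rows at different places in the list are regarded as distinct.

\begin{lemma}\label{lem:unique}
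Let $S$ be a set of rows of an array, with $c_i$ rows of type $i$. For each column $p$, there is exactly one element $u_p(S)$ such that
\[
 u_p(S)\in\prod_{x\in S}x_p,\qquad z_p\in u_p(S)\prod_{x\notin S}x_p.
\]
Moreover, $[u(S)]=b_c$. In particular, $S$ is an array for $c$ with target $u(S)$.
\end{lemma}

\begin{proof}
Such elements exist by associativity, and they can be chosen independently in each column. By \eqref{eq:geodesic}, every choice has multiset $b_c$. Changing one entry of a tuple changes its multiset, so the choice is unique.
\end{proof}

Note that $u_p(S)$ depends only on column $p$ and on $z_p$, while $[u(S)]$ depends only on the types of the rows in $S$. We will compare arrays that differ in only two columns.

\begin{lemma}\label{lem:columns}
The following hold in every array for $a$.
\begin{enumerate}
\item An element that is not thin occurs fewer than $L$ times in each column.
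\item For any two columns $p,p'$, at most $\kappa$ rows $x$ have distinct thin entries $x_p,x_{p'}$.
\item If $g_i$ consists of $h$ copies of one thin element, then $a_i<\kappa$.
\item We have $a_i<hL$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $L$ rows have entry $j$ in column $p$, and keep only these rows. On any walk of length $L$ in $\Gamma_j$ from $0$ to $z_p$, the vertex reached after $s$ steps is $u_p(S)$, where $S$ consists of the first $s$ rows. So the walk is unique, and $j$ is thin by Lemma~\ref{lem:walk}.

(ii) Suppose that there are $\kappa+1$ such rows, and keep only these. Since $|G|\le\kappa$, the first $\kappa$ of them contain a nonempty set $S$ with $\prod_{x\in S}x_p=\prod_{x\in S}x_{p'}$. Interchange the entries in columns $p,p'$ in every row of $S$. The result is an array with the same target. Take $x\in S$ and $y\notin S$. Comparing $[u(\{x,y\})]$ in the two arrays gives the equality of multisets
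\[
 \{x_py_p,\ x_{p'}y_{p'}\}=\{x_{p'}y_p,\ x_py_{p'}\}.
\]
Hence $x_p=x_{p'}$ or $y_p=y_{p'}$, a contradiction.

(iii) We have $g_i^{|G|}=\{0\}=\{b_0\}$, and the $b_c$ are distinct.

(iv) If $g_i$ has an entry that is not thin, then $a_i\le h(L-1)$ by (i). If its entries are thin and not all equal, then $a_i\le(h-1)\kappa$ by (ii) with $p=1$. The remaining case is (iii).
\end{proof}

\subsection{Generators with large exponents}

Call a type $i$, and each row of that type, \emph{heavy} if $a_i\ge K$.

\begin{proposition}\label{prop:heavy}
For each heavy type $i$, some thin element $\zeta_i$ occurs more than $h/2$ times in $g_i$. Say that a row $x$ of this type \emph{deviates} at $p$ if $x_p\ne\zeta_i$. In every array for $a$, each heavy row deviates somewhere, and no two heavy rows deviate at the same column. In particular, $|a|\le h+rK$.
\end{proposition}

\begin{proof}
Say that a row $x$ \emph{separates} $(p,p')\in[h]^2$ unless $x_p$ and $x_{p'}$ are the same thin element. By Lemma~\ref{lem:columns} (i) and (ii), each pair is separated by at most $4d\kappa^2+\kappa\le4\kappa^3$ rows. If no thin element occurs more than $h/2$ times in $g_i$, then each row of type $i$ separates at least $h^2/2$ pairs, so $a_i\le8\kappa^3<K$. This proves the existence of $\zeta_i$. Each heavy row deviates somewhere by Lemma~\ref{lem:columns} (iii). A heavy row that deviates at $p$ separates $(p,p')$ for more than $h/2$ columns $p'$. Therefore
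\begin{equation}\label{eq:sparse}
 \text{at most $8\kappa^3$ heavy rows deviate at any given column.}
\end{equation}

Keep only the heavy rows. Multiply each row of type $i$ by $\zeta_i^{-1}$, and adjust the target accordingly. This multiplies $u(S)$ by a thin element determined by the types in $S$, so $[u(S)]$ still depends only on these types. The deviating entries are now the nonzero ones. For distinct rows $x,y$, the number of zeros in $u(\{x,y\})$ is $h-\wt[x]-\wt[y]$ if their supports are disjoint, and is larger otherwise. Hence whether two supports meet depends only on the two types.

Suppose that rows of types $i$ and $j$ meet, where $i=j$ is allowed. For distinct rows $x,y$ of types $i,j$, fix a column $p(x,y)$ in both supports. For each row $w$ of type $i$, fix a set $C(w)$ of at most $d$ columns on which $w$ takes all its nonzero values. Choose $x,w$ of type $i$ and $y$ of type $j$, independently and uniformly. By \eqref{eq:sparse}, the probability that $x=y$, or that $w_{p(x,y)}\ne0$, or that $x$ or $y$ is nonzero somewhere on $C(w)$, is at most
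\[
 \frac{1+8\kappa^3+16d\kappa^3}{K}<1.
\]
Take $x,y,w$ for which none of these events occurs. Put $p=p(x,y)$, and choose $p'\in C(w)$ with $w_{p'}=x_p$. In columns $p,p'$, the three rows read
\[
 x\colon(\alpha,0),\qquad w\colon(0,\alpha),\qquad y\colon(\beta,0),\qquad\text{with }\alpha,\beta\ne0.
\]
Interchange these two entries in $x$ and in $w$. Every row and every column keeps its multiset, so we obtain an array with the same target. The entries of $u(\{x,y\})$ in columns $p,p'$ change from a pair $(\gamma,0)$ to $(\beta,\alpha)$, and its other entries stay the same. The number of zeros has dropped, contrary to Lemma~\ref{lem:unique}.

Thus there are at most $h$ heavy rows. There are fewer than $rK$ other rows.
\end{proof}

\section{Lower bounds for the number of variables}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\rho$ be $\rho_P$ or $\rho_Q$, and put $m=\min\{d,h\}$.
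\begin{enumerate}
\item If $h\ge16(d+1)^6$, then $\rho(\frakJ)=d+1$.
\item If $\frakX$ is symmetric and $d\ge2\,h!\,(2h)^{h-1}$, then $\rho(\frakJ)\ge h+1$.
\item In all cases, $\rho(\frakJ)\ge m/(4+3\log_2m)$.
\end{enumerate}
\end{theorem}

Put $r=\rho(\frakJ)$, so that $r\le d+1$. Fix an $r$-variate labelling $\delta$ with generators $g_1,\ldots,g_r$, numbered so that $\eps_1$ is the least unit vector. Since $|a|\eps_1\preceq a$, we have
\begin{equation}\label{eq:least}
 a\preceq s\eps_1\ \Longrightarrow\ |a|\le s,\qquad\qquad
 a\preceq2\eps_1\ \Longrightarrow\ a\in\{0,\eps_1,\ldots,\eps_r,2\eps_1\}.
\end{equation}
The theorem will follow from three inequalities, which we prove for each side in turn.

\begin{proposition}\label{prop:count}
We have
\begin{align}
 \binom{d+h}{h}&\le K\binom{h+rK+r-1}{r-1}&&\text{if $r\le d$},\label{eq:count1}\\
 \binom{d+h}{h}&\le2(2h\kappa)^{r-1}&&\text{if $\frakX$ is symmetric},\label{eq:count2}\\
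 \binom{d+h}{h}&\le(2h\kappa^2)^r&&\text{in all cases}.\label{eq:count3}
\end{align}
\end{proposition}

\subsection{The \texorpdfstring{$P$}{P}-polynomial case}

Call a generator \emph{inner} if it lies in the block, and \emph{outer} otherwise. An outer generator exists because $1\le h\le n-1$. The $\binom{d+h}{h}$ labels of the relations in the block are called \emph{block labels}. They may involve outer generators, and we must control this possibility.

Write $\delta(\theta,\eta)$ for the label of the relation containing $(\theta,\eta)$. A sequence $\theta_0,\ldots,\theta_M$ in $\Theta$ is a \emph{geodesic} if $\delta(\theta_0,\theta_M)=\sum_s\delta(\theta_{s-1},\theta_s)$. Its $s$th \emph{step} is the relation of $(\theta_{s-1},\theta_s)$. By (L2), every expression of $\delta(\theta,\eta)$ as an ordered sum in $\NN^r$ is realized by a geodesic from $\theta$ to $\eta$. By (L1), $\delta(\theta_s,\theta_{s'})$ is the corresponding partial sum for $s<s'$. Consequently,
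\begin{equation}\label{eq:rigid}
 \text{a modification that preserves the ends and the steps preserves every $\delta(\theta_s,\theta_{s'})$.}
\end{equation}

Put $A_s=\dom\theta_s$, and call $p$ \emph{present} at time $s$ if $p\in A_s$, and \emph{absent} otherwise. On a maximal interval of times at which $p$ is present, we may prescribe the value at $p$ at one time and choose the other values so that the steps are preserved. This is possible because every $R_i$ has positive in- and outdegree. We call this \emph{revaluing} $p$.

\begin{lemma}\label{lem:paths}
The following hold.
\begin{enumerate}
\item On a geodesic, no point is alternately present and absent at four times $s_1<s_2<s_3<s_4$.
\item On a geodesic, let $p,p'$ be absent at time $s$, and let both or neither be in $A_M$. Then $p$ and $p'$ are present at the same times before $s$, or at the same times after $s$.
\item If $c$ and $c+c'$ are block labels, with $c'\in\NN^r$, and $g_i$ is outer, then $c_i=0$ or $c'_i=0$.
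\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $p$ is present at $s_1,s_3$ and absent at $s_2,s_4$. Revaluing $p$ on the interval containing $s_3$ preserves the ends. It can make $\theta_{s_3}(p)$ equal to or different from $\theta_{s_1}(p)$, contrary to \eqref{eq:rigid}. In the other case, revalue at $s_2$ and compare with $s_4$.

(ii) Interchange the points $p,p'$ at all times after $s$. If both are in $A_M$, revalue them on their last intervals to restore $\theta_M$. The ends and the steps are preserved. If exactly one of $p,p'$ is present at a time $s_1<s$, and exactly one at a time $s_2>s$, then $|A_{s_1}\cap A_{s_2}|$ has changed, contrary to \eqref{eq:rigid}.

(iii) Otherwise take a geodesic whose steps have labels $c-\eps_i,\ \eps_i,\ c'-\eps_i,\ \eps_i$. Then $A_0=A_2=A_4$. Since $\delta(\theta_1,\theta_3)=c'=\delta(\theta_2,\theta_4)$, we also have $A_1=A_3$. A point of the nonempty set $A_2\setminus A_1$ contradicts (i).
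\end{proof}

\begin{lemma}\label{lem:block}
Let $a$ be a block label. The sum $M$ of its coordinates at outer generators is at most $h+r+1$, and $|a|\le h+rK$.
\end{lemma}

\begin{proof}
Take a geodesic with total label $a$ whose steps are generators, with the $M$ outer steps first. Then $A_M=A_0$. Let $Y$ be the set of points of $A_0$ that are absent at some time. We first show that
\begin{equation}\label{eq:outer}
 M\le|Y|+r+1.
\end{equation}
By Lemma~\ref{lem:paths} (i), each point of $Y$ is absent on a single interval, and each point outside $A_0$ is present on at most one interval. Form a multigraph on $[M]$ with one edge for each $p\in Y$, joining the step that removes $p$ to the step that restores it. It suffices to show that there are at most $r+1$ components.

Suppose that $s<s'$ are isolated vertices. Step $s$ removes a point $p\notin A_0$, and step $s'$ adds a point $p'\notin A_0$. Both points are absent at times $s$ and $M$. Only $p$ is present at time $s-1$, and only $p'$ at time $s'$. This contradicts Lemma~\ref{lem:paths} (ii), so there is at most one isolated vertex.

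Cut $\theta_0,\ldots,\theta_M$ at the times $s$ with $A_s=A_0$. By Lemma~\ref{lem:paths} (iii), no generator occurs in two pieces, so there are at most $r$ pieces. At every interior time of a piece, some point of $Y$ is absent. If two points of $Y$ are absent at a common time, their edges meet by Lemma~\ref{lem:paths} (ii). If they are absent at consecutive times but at no common time, then one step restores the first and removes the second, so their edges again meet. Thus the edges in each piece form a connected graph, which proves \eqref{eq:outer}.

Each inner step gives a row, namely the tuple of relations of $\frakX$ at the points of $A_0$. These rows form an array for the geodesic family of the inner generators. Suppose that distinct heavy rows $x,y$ deviate at points $p,p'\in Y$, respectively. Then $p\ne p'$ by Proposition~\ref{prop:heavy}. Interchange $x_p$ and $x_{p'}$. We can realize the new rows by choosing new values at $p,p'$ on their last intervals of presence, working backwards from the end of the geodesic. These intervals do not contain time $0$, so the ends and the steps are preserved. The new rows therefore form an array in which $x$ and $y$ both deviate at $p'$, contrary to Proposition~\ref{prop:heavy}.

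Hence there are at most $h-|Y|+1$ heavy rows. There are at most $r-1$ inner generators, so
\[
 |a|\le(h-|Y|+1)+(r-1)(K-1)+(|Y|+r+1)\le h+rK.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count} for $\rho_P$]
Delete the coordinate of one outer generator. By Lemma~\ref{lem:paths} (iii), the resulting map from the block labels to $\NN^{r-1}$ is at most two-to-one. With Lemma~\ref{lem:block}, this gives \eqref{eq:count1}.

If $d=h=1$, then \eqref{eq:count2} and \eqref{eq:count3} are trivial. Otherwise each outer coordinate of a block label is at most $h+d+2<2h\kappa\le hL$. Each inner coordinate is less than $hL$ by Lemma~\ref{lem:columns} (iv). So $\binom{d+h}{h}\le2(hL)^{r-1}$, which gives both inequalities.
\end{proof}

\subsection{The \texorpdfstring{$Q$}{Q}-polynomial case}

Let $\bar g_i\in\cH^{(h)}$ be the projection of $g_i$. By \eqref{eq:distance} and Lemma~\ref{lem:Q} (i),
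\[
 \bar\delta(\lambda):=\min_k\delta(\lambda,k)=\min\{a\in\NN^r:\lambda\in\bar g^a\}.
\]
The first expression shows that $\bar\delta$ is injective. By Lemma~\ref{lem:distance}, it is a labelling of $\cH^{(h)}$. Let $\bar D$ be its image.

\begin{lemma}\label{lem:missing}
If $\frakX$ is symmetric, there is an $a^*\in\NN^r\setminus\bar D$ with $a^*\preceq2\eps_1$. For any base with $r\le d$, there is an $a^*\in\NN^r\setminus\bar D$ with $a^*\preceq K\eps_1$.
\end{lemma}

\begin{proof}
Put $\lambda=\bar g_1$. If $\lambda=0$, take $a^*=\eps_1$. Suppose that $\lambda\ne0$. If $0\in\lambda^s$ with $s\ge1$, then Lemma~\ref{lem:Q} (iii) gives $k^*\ge1$ with $a^*:=\delta(0,k^*)\preceq s\eps_1$. This vector is not in $\bar D$, because $\bar\delta(0)=0$. In the symmetric case we can take $s=2$.

Now let $r\le d$. We may assume that $K\eps_1\in\bar D$, and it suffices to find a suitable $s\le K$. By Proposition~\ref{prop:heavy}, $\lambda=\zeta\mu$, where $\zeta$ is thin and $w=\wt\mu$ satisfies $1\le w\le h/K$. Let $y_1,\ldots,y_w$ be the nonzero entries of $\mu$, and fix an element of each $y_i^2$. For $0\le j\le w$, place two copies of $\mu$ so that their entries $y_1,\ldots,y_j$ are aligned and their other nonzero entries lie in separate columns. With the fixed elements in the aligned columns, we obtain $w+1$ elements of $\mu^2$ of distinct weights. On the other hand, $|\mu^2|=|\lambda^2|\le r+2$ by \eqref{eq:least}. Hence $w\le\kappa$.

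Choose $y\in y_1\cdots y_w$. Using the $w$ cyclic shifts of $(y_1,\ldots,y_w)$ as rows, we see that $\mu^w$ contains the multiset with $w$ entries $y$ and all other entries $0$. A shortest closed walk through $0$ in $\Gamma_y$ has length $c\le\kappa$. Then $0\in\mu^{wc}$, so $0\in\lambda^s$ for $s=wc|G|\le\kappa^3\le K$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count} for $\rho_Q$]
We have $|\bar D|=\binom{d+h}{h}$. By Lemma~\ref{lem:columns} (iv) and Proposition~\ref{prop:heavy}, every $a\in\bar D$ satisfies $a_i<hL$ and $|a|\le h+rK$. The first bound gives \eqref{eq:count3}. Let $a^*$ be as in Lemma~\ref{lem:missing}. Since $\bar D$ is downward closed, each $a\in\bar D$ has $a_i<a_i^*$ for some $i$. So $\bar D$ is covered by $|a^*|$ hyperplanes, on each of which one coordinate is constant. By \eqref{eq:least}, we have $|a^*|\le K$ when $r\le d$, and $|a^*|\le2$ in the symmetric case. Counting the remaining $r-1$ coordinates gives \eqref{eq:count1} and \eqref{eq:count2}.
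\end{proof}

\subsection{Proof of the lower bounds and further remarks}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) By \eqref{eq:known}, it suffices to exclude $r\le d$. The right-hand side of \eqref{eq:count1} increases with $r$, so $r\le d$ gives
\[
 \frac{h+d}{d}\binom{h+d-1}{d-1}=\binom{d+h}{h}\le K\binom{h+dK+d-1}{d-1}
 \le K\Bigl(1+\frac{dK}{h}\Bigr)^{d-1}\binom{h+d-1}{d-1}.
\]
The hypothesis says that $h\ge\kappa^2K$, so the power on the right is less than $3$. Hence $h<3dK<\kappa^2K$, a contradiction.

(ii) If $r\le h$, then \eqref{eq:count2} gives $\kappa^h/h!\le2(2h\kappa)^{h-1}$. That is, $d+1\le2\,h!\,(2h)^{h-1}$, contrary to the hypothesis.

(iii) Put $x=(d+h)/m\ge2$. Then $\binom{d+h}{h}\ge x^m$ and $2h\kappa^2\le2(xm)^3$. By \eqref{eq:count3},
\[
 m\log_2x\le r(1+3\log_2m+3\log_2x)\le r(4+3\log_2m)\log_2x.\qedhere
\]
\end{proof}

For suitable bases, $d+1$ variables are needed as soon as $h\ge2$.

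\begin{proposition}\label{prop:worst}
For every $d\ge1$, there is a symmetric scheme $\frakX$ of class $d$ such that $\rho_P(\frakJ)=\rho_Q(\frakJ)=d+1$ whenever $2\le h\le n-1$.
\end{proposition}

\begin{proof}
Take a prime $q\ge3d$, and divide the lines through the origin of $X=\mathbb F_q^2$ into $d$ classes of at least three lines each. Let $R_i$ consist of the pairs whose difference spans a line of class $i$. This is a translation scheme, and its $i$th eigenspace is spanned by the characters whose kernel is a line of class $i$. A nonzero vector is a sum of nonzero vectors from any two lines not containing it, and the same holds in the character group. Hence, on both sides, $l\in ij$ for all nonzero $i,j,l$. For $0\ne\lambda\in\cH^{(h)}$, the set $\lambda^2$ therefore contains all multisets of weight at most $1$ and one of weight $2$. So $|\lambda^2|\ge d+2$.

On the $P$ side, \eqref{eq:least} shows that $g_1^2\cup\{g_1,\ldots,g_r\}$ has at most $r+2$ elements. We show that it has at least $d+3$. Write $g_1=(t,\lambda)$. If $t=0$, then $g_1^2$ has at least $d+2$ elements in the block, and there is also an outer generator. The same holds if $t\ge2$, because the second step may undo the first while giving arbitrary values to the restored points. If $t=1$, the second step may restore the removed point with any value, and may remove either the added point or another one. This gives $2d+2\ge d+3$ elements of $g_1^2$.

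On the $Q$ side, suppose that $r\le d$. Apply \eqref{eq:least} to $\bar\delta$ and its least generator, whose square has at least $d+2$ elements. It follows that $r=d$ and that $\bar D$ contains $0,\eps_1,\ldots,\eps_r,2\eps_1$. This contradicts Lemma~\ref{lem:missing}.
\end{proof}

\begin{remark}
Symmetry cannot be omitted from Theorem~\ref{thm:lower} (ii). Let $\frakX$ be the scheme of the cyclic group of order $d+1$, and let $h=1$. By \eqref{eq:idempotent}, the $j$th Hadamard power of $F_{[1],0}$ is a nonzero multiple of $F_{[j],0}$ for $1\le j\le d$, and the next power is a nonconstant function of $t$. Hence $\rho_Q(\frakJ)=1$ for every $d$.
\end{remark}

\begin{remark}\label{rem:open}
If $d=h=1$, then $\frakJ$ is the scheme of a complete multipartite graph, and one variable suffices on each side. We expect that $\rho(\frakJ)\ge\min\{d,h\}+1$ for every symmetric base in all other cases. Theorem~\ref{thm:lower} proves this in the ranges of (i) and (ii). Between them we have only (iii) and the inequalities of Proposition~\ref{prop:count}, and the question remains open.
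\end{remark}

\end{document}
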